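\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\sth}{s_{\rm th}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Laser-assisted CP-odd and CP-even Higgs boson production\\ in an arbitrary plane wave: a sum rule with a sharp error exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we study the processes $e^+e^-\to A^0h^0$ and $e^+e^-\to A^0H^0$ of the Two Higgs Doublet Model (THDM) at leading order, in a plane wave of arbitrary polarization, waveform, intensity and direction. The spin sums and the phase-space integral are carried out in closed form. We prove that the rate, summed over all exchanged photons, equals the laser-free rate averaged over the instantaneous collision energy, up to an explicit error $W_*(0.36\,\epsilon^{3/4}+0.74\,\epsilon)$. Here $W_*$ is the scale of the laser-free rate, and $\epsilon$ measures the field strength against the squared production threshold. The bound holds above, at and below threshold, and the exponent $3/4$ cannot be improved. We also obtain a version for isolated pulses, the threshold profile with its normalization, and the leading quantum corrections, the first of which violates parity. For the benchmark points and fields at which a suppression by orders of magnitude has been reported, the relative change of the total cross section at $\sqrt s=500$ GeV is below $4\times10^{-6}$ for every laser direction.
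\end{abstract}

\section{Introduction}

The Two Higgs Doublet Model (THDM) extends the scalar sector of the Standard Model to two CP-even states $h^0$ and $H^0$, a CP-odd state $A^0$ and a charged pair. The reactions $e^+e^-\to Z^*\to A^0\Phi$, with $\Phi=h^0,H^0$, measure the mixing of the neutral states, and their laser-free cross sections are well known \cite{Djouadi}.

If the collision takes place inside a laser wave, the leptons are described by Volkov states \cite{Volkov,Ritus} and can exchange any number of photons with the field. The total cross section is then an infinite sum of partial cross sections. In the soft-photon approximation of Kroll and Watson \cite{KW}, this sum returns the laser-free value provided that the exchanged energy is neglected. The insensitivity of total rates to optical fields has also been argued on quasiclassical grounds \cite{Becker,NF}.

Ouhammou et al.\ \cite{source} calculated $e^+e^-\to A^0\Phi$ in a monochromatic, circularly polarized wave. By numerical integration they found two cutoffs in the photon number, recovered the laser-free value on summing between the cutoffs, and concluded from shorter sums that the cross section can fall by several orders of magnitude. The same approach has been applied to Higgs-strahlung \cite{strahlung} and, with elliptical polarization, to doubly charged Higgs pairs \cite{ElHandi}. Resonant $Z$ production in a collinear circular wave is studied in \cite{Chen}. The closest results for strong fields are those of M\"uller, Keitel and M\"uller \cite{MKM} on $ZH$ production and of Mahlin, Villalba-Ch\'avez and M\"uller \cite{Mahlin} on muon pairs. Both compare their numerical results for monochromatic waves with a phase average of the laser-free cross section. The first work reports that the agreement is lost at large intensity, and the second that it is lost near the onset of tunnelling. Neither bounds the error.

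For neutral Higgs pairs, we determine the correct average and prove a bound on its error that covers all waveforms, intensities, directions and collision energies at once. This is equation (\ref{main}). To our knowledge, this bound, the optimality of its exponent and the corrections in equation (\ref{expansion}) are new.

The paper is organized as follows. Section 2 contains the exact rate and the proof of the sum rule. Section 3 applies them to the two benchmark points of \cite{source}, and section 4 concludes. The spin amplitudes and the threshold asymptotics are derived in the appendix. We use $\hbar=c=1$, the metric $(1,-1,-1,-1)$, $\gamma^5=i\gamma^0\gamma^1\gamma^2\gamma^3$ and $p^\pm=p^0\pm p^3$. The electron has mass $m$ and charge $e<0$.

\section{Outline of the theory}

We work in the centre of mass frame of two uniform, unpolarized beams, with electron momentum $p_1$, positron momentum $p_2$, $P=p_1+p_2$ and $s=P^2$. The laser potential is
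\begin{equation}
\A^\mu(\phi)=\big(0,\A^1(\phi),\A^2(\phi),0\big),\qquad \phi=k\cdot x,\qquad k=\omega(1,0,0,1),
\end{equation}
where $\A^1$ and $\A^2$ are any continuously differentiable functions of period $2\pi$. This includes trains of arbitrarily distant pulses. Angular brackets denote the average over one period.

As in \cite{source}, we keep the leading-order $Z$ diagram and neglect the particle widths and the electron Yukawa coupling. The longitudinal part of the $Z$ propagator amounts to Goldstone exchange and is dropped with the other Yukawa terms. The electron mass is retained everywhere else. Up to a phase, the scattering matrix element is
\begin{equation}
S_{fi}=\frac{\sqrt2\,G_FM_Z^2\,C}{Q^2-M_Z^2}\,\frac{\Delta^\mu}{2V\sqrt{k_1^0k_2^0}}\int d^4x\;\bar\psi_2\gamma_\mu(g_v-g_a\gamma^5)\psi_1\,e^{iQ\cdot x}.
\label{S}
\end{equation}
Here $k_1$ and $k_2$ are the Higgs momenta, $Q=k_1+k_2$, and $\Delta$ is the part of $k_1-k_2$ orthogonal to $Q$. The couplings are $C=\cos(\beta-\alpha)$ for $h^0$, $C=-\sin(\beta-\alpha)$ for $H^0$, $g_v=-\frac12+2\sin^2\theta_W$ and $g_a=-\frac12$. We set
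\begin{equation}
G_e=g_v^2+g_a^2,\qquad A_e=2g_vg_a/G_e\simeq0.149,\qquad \sth=(M_{A^0}+M_\Phi)^2,
\end{equation}
and assume $\sth>M_Z^2$.

Inside the wave, the kinetic momenta $\pi_i(\phi)$ are fixed by $\pi_i^2=m^2$, $\pi_i^-=p_i^-$ and $\pi_{1\perp}=-\pi_{2\perp}=p_{1\perp}-e\A_\perp$. We introduce
\begin{equation}
\eta_i=\frac{p_i^-}{P^-},\qquad \delta=\eta_1-\eta_2=-\sqrt{1-\frac{4m^2}{s}}\,\cos\theta,\qquad
a=\frac{\pi_1^1+i\pi_1^2}{\sqrt{\eta_1\eta_2}},\qquad \tilde m=\frac{m}{\sqrt{\eta_1\eta_2}},
\end{equation}
where $\theta$ is the angle between $\mathbf p_1$ and $\mathbf k$, and the superscripts in $a$ label the two transverse components. The squared instantaneous collision energy is (see also \cite{Bragin})
\begin{equation}
\hat s=(\pi_1+\pi_2)^2=|a|^2+\tilde m^2 .
\label{shat}
\end{equation}
We use the variable $\tau=\phi/\Lambda$, where $\Lambda=2k\cdot P=2\omega\sqrt s$, and denote $d/d\tau$ by a dot.

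The Volkov states can be written as $\psi_1=u(\pi_1)e^{iS_1}/\sqrt{2p_1^0V}$ and $\bar\psi_2=\bar v(\pi_2)e^{iS_2}/\sqrt{2p_2^0V}$, with the spinors given in the appendix. Their phases obey $-\partial(S_1+S_2)=\pi_1+\pi_2=P+k(\hat s-s)/\Lambda$. The integral in (\ref{S}) is therefore supported at $Q=Q_n=\av{\pi_1+\pi_2}+nk$, where $n$ is the number of absorbed photons. For a periodic function $X$ we define
\begin{equation}
[X]_n=\av{X(\tau)\exp\Big(is_n\tau-i\int_0^\tau\hat s\,d\tau'\Big)},\qquad s_n=Q_n^2=\av{\hat s}+n\Lambda .
\label{harm}
\end{equation}
The current in the $n$-photon channel is $j_n^\mu=[\bar v(\pi_2)\gamma^\mu(g_v-g_a\gamma^5)u(\pi_1)]_n$.

For incoming beam densities $n_1$ and $n_2$, the mean number of Higgs pairs produced per unit volume and time is $n_1n_2\W/(2p_1^0p_2^0)$, where
\begin{equation}
\W=\frac18\sum_n\sum_{\rm spins}\int d\Pi_2\,\frac{2G_F^2M_Z^4C^2\,|j_n\cdot\Delta|^2}{(s_n-M_Z^2)^2}
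\label{rate}
\end{equation}
and $d\Pi_2$ is the two-body phase space. We call $\W$ the rate. Without the laser it equals $\ell(s)\sigma_0(s)$, where $\sigma_0$ is the laser-free cross section and $\ell(s)=\sqrt{s(s-4m^2)}$. The cross section of \cite{source} is $\W/\ell_q$, with $\ell_q=2\sqrt{(q_1\cdot q_2)^2-q_1^2q_2^2}$ and $q_i=\av{\pi_i}$. Working with $\W$ avoids this choice of flux.

The Higgs bosons are neutral, so their phase-space integral is the same as in vacuum:
\begin{equation}
\int d\Pi_2\,\Delta^\mu\Delta^\nu=\frac{\lambda^{3/2}(s_n)}{24\pi s_n^2}\Big(-g^{\mu\nu}+\frac{Q_n^\mu Q_n^\nu}{s_n}\Big),\qquad
\lambda(s)=(s-\sth)\big[s-(M_{A^0}-M_\Phi)^2\big].
\end{equation}
The contraction with the lepton currents is given in equation (\ref{Tn}) of the appendix. It leads to the exact rate
\begin{equation}
\W=\sum_{n=-\infty}^{+\infty}\Big\{W(s_n)\,|F_n|^2+U(s_n)\,K_n-A_e\delta\,\rho(s_n)\,D_n\Big\}.
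\label{exact}
\end{equation}
The coefficients that depend on the wave are
\begin{equation}
F_n=[1]_n,\qquad
K_n=\frac{|[a]_n|^2+|[a^*]_n|^2}{2}+(\tilde m^2-s_n)|F_n|^2,\qquad
D_n=\frac{|[a]_n|^2-|[a^*]_n|^2}{2}.
\label{FKD}
\end{equation}
The functions $\rho$, $W$ and $U$ vanish for $s\le\sth$. Above threshold they are
\begin{align}
\rho(s)&=\frac{N\lambda^{3/2}(s)}{s^2(s-M_Z^2)^2},& N&=\frac{G_eG_F^2M_Z^4C^2}{24\pi},\label{rho}\\
W(s)&=\Big[s+\frac{2m^2(g_v^2-2g_a^2)}{G_e}\Big]\rho(s),& U(s)&=\Big[\frac{1+\delta^2}{2}+\frac{2m^2g_a^2}{G_e\,s}\Big]\rho(s).\label{WU}
\end{align}
For $\A=0$ we get $\W=W(s)$, so $W=\ell\sigma_0$ is the laser-free rate. For $m\to0$, $\rho$ is the usual Born cross section \cite{Djouadi}.

As an example, take a circular wave with helicity $\zeta=\pm1$ and $|e\A_\perp|=m\xi$. After a rotation and a shift of the phase, $a=a_0+\sqrt B\,e^{i\zeta\phi}$, with $a_0=\sqrt{s-\tilde m^2}$ and $B=\tilde m^2\xi^2$. Then $\hat s=s+B+\Lambda z\cos\phi$, where $z=2a_0\sqrt B/\Lambda$. Equation (\ref{harm}) gives $F_n=J_n(z)$, $[a]_n=a_0J_n+\sqrt BJ_{n+\zeta}$ and $[a^*]_n=a_0J_n+\sqrt BJ_{n-\zeta}$. Using $z(J_{n+1}+J_{n-1})=2nJ_n$, we find
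\begin{equation}
K_n=\frac B2\big(J_{n+1}^2+J_{n-1}^2-2J_n^2\big),\qquad
D_n=\frac\zeta2\,(J_{n+1}-J_{n-1})\big[\Lambda zJ_n+B(J_{n+1}+J_{n-1})\big].
\label{circ}
\end{equation}
Such combinations are familiar from pair creation by a photon \cite{Ritus,Ivanov}. Equations (\ref{exact}) and (\ref{circ}) replace the six trace coefficients and the numerical angular integration of \cite{source}.

We now sum over $n$ for a general wave. Write $X_\pm=X(\tau\pm t/2)$ and $\Theta=\int_{\tau-t/2}^{\tau+t/2}\hat s\,d\tau'$. Integrals over such a moving window are a standard tool for plane waves \cite{Kibble,Bragin}. Parseval's identity, applied to $Xe^{-i\int\hat s}$ and its translate, gives
\begin{equation}
\sum_n|[X]_n|^2e^{is_nt}=\av{X_+^*X_-e^{i\Theta}}.
\end{equation}
For $X=1$ we may differentiate with respect to $t$, because $\sum_ns_n^2|F_n|^2=\av{\hat s^2}$ is finite. This yields $\sum_ns_n|F_n|^2e^{is_nt}=\frac12\av{(\hat s_++\hat s_-)e^{i\Theta}}$. Together with (\ref{shat}) and (\ref{FKD}), we obtain three absolutely convergent sums:
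\begin{align}
\chi_F(t)&=\sum_n|F_n|^2e^{is_nt}=\av{e^{i\Theta}},\nonumber\\
\chi_K(t)&=\sum_nK_ne^{is_nt}=-\tfrac12\av{|a_+-a_-|^2e^{i\Theta}},\label{chi}\\
\chi_D(t)&=\sum_nD_ne^{is_nt}=i\av{{\rm Im}(a_+^*a_-)\,e^{i\Theta}}.\nonumber
\end{align}
In particular, $\sum_n|F_n|^2=1$ and $\sum_nK_n=\sum_nD_n=0$.

The accuracy of the sum rule is controlled by
\begin{equation}
\epsilon=\frac{\sqrt{\hat s_{\max}\av{|\dot a|^2}}}{\sth^2}
=\frac{4\sqrt{s\,\hat s_{\max}}}{\sth\sqrt{1-\delta^2}}\;\frac{|e|\E}{\sth},
\label{eps}
\end{equation}
where $\E$ is the root mean square electric field and $\hat s_{\max}$ is the maximum of $\hat s$. Since $|a|\le\sqrt{\hat s_{\max}}$ and ${\rm Im}(a_+^*a_-)={\rm Im}[a_+^*(a_--a_+)]$, equation (\ref{chi}) implies
\begin{equation}
|\chi_K(t)|,\ |\chi_D(t)|\le\sqrt{\hat s_{\max}}\av{|a_+-a_-|}\le\sqrt{\hat s_{\max}}\,|t|\av{|\dot a|}\le\epsilon\,\sth^2|t|.
\label{spin}
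\end{equation}

The central step is to bound $R(t)=\chi_F(t)-\av{e^{it\hat s}}$. Let an overline denote the mean over the window of length $|t|$ centred at $\tau$, so that $\Theta=t\,\overline{\hat s}$. Taking a window mean does not change a period average. Hence
\begin{equation}
R(t)=\av{e^{it\overline{\hat s}}-\overline{e^{it\hat s}}}.
\label{gap}
\end{equation}
We apply $|e^{iy}-1-iy|\le y^2/2$ with $y=t(\hat s-\overline{\hat s})$. The linear term has zero window mean, so the expression in brackets is bounded by $t^2/2$ times the variance of $\hat s$ in the window. This variance is half the mean of $[\hat s(\tau+t_1)-\hat s(\tau+t_2)]^2$ over $|t_1|,|t_2|\le|t|/2$. By the Cauchy--Schwarz inequality, the period average of that square is at most $(t_1-t_2)^2\langle\dot{\hat s}^2\rangle$. The mean of $(t_1-t_2)^2$ is $t^2/6$, so $|R|\le t^4\langle\dot{\hat s}^2\rangle/24$. Finally $|\dot{\hat s}|\le2|a||\dot a|$, and therefore
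\begin{equation}
|R(t)|\le\min\Big\{2,\ \frac{\epsilon^2(\sth t)^4}{6}\Big\}.
\label{R}
\end{equation}

We also need the Fourier transforms $\tilde f(t)=\int f(s)e^{-ist}ds$ of $f=\rho,W,U$. To make them converge, we multiply each function by $e^{-\gamma(s-\sth)}$ with $\gamma>0$. The estimates below do not depend on $\gamma$. The limit $\gamma\to0$ may be taken at the end, because the three functions are bounded and the sums (\ref{chi}) converge absolutely.

The expressions (\ref{rho}) and (\ref{WU}) are analytic for ${\rm Re}\,s>\sth$. In this half-plane, $|s-b|\le|s|$ for $0\le b\le\sth$, and $|s-M_Z^2|\ge(1-M_Z^2/\sth)|s|$. Since $g_v^2<2g_a^2$, it follows that
\begin{equation}
|\rho|\le W_*\frac{|s-\sth|^{3/2}}{|s|^{5/2}},\qquad
|W|\le W_*\frac{|s-\sth|^{3/2}}{|s|^{3/2}}\le W_*,\qquad
W_*=\frac{N}{(1-M_Z^2/\sth)^2},
\label{analytic}
\end{equation}
and $|U|\le(1+2m^2/\sth)|\rho|$. Rotating the contour to $s=\sth-iy\,{\rm sgn}\,t$, with $y>0$, gives
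\begin{align}
|\widetilde W(t)|&\le W_*\int_0^\infty\Big(\frac y\sth\Big)^{3/2}e^{-|t|y}dy=\frac{3\sqrt\pi}{4}\,\frac{W_*}{\sth^{3/2}|t|^{5/2}},\label{FW}\\
\int_{-\infty}^{\infty}|t\,\tilde\rho(t)|\,dt&\le2W_*\int_0^\infty\frac{dy}{y^{1/2}(\sth^2+y^2)^{5/4}}=\frac{4W_*}{\sth^2}.\label{Frho}
\end{align}
The last bound also holds for $\widetilde U$, with an extra factor $1+2m^2/\sth$.

Fourier inversion in (\ref{exact}) now gives
\begin{equation}
\W-\av{W(\hat s)}=\int\frac{dt}{2\pi}\Big[\widetilde WR+\widetilde U\chi_K-A_e\delta\,\tilde\rho\,\chi_D\Big].
\label{inversion}
\end{equation}
By (\ref{R}) and (\ref{FW}), the modulus of the first term is at most
\begin{equation}
\frac{3W_*}{4\sqrt\pi}\int_0^\infty\frac{dx}{x^{5/2}}\min\Big\{2,\frac{\epsilon^2x^4}{6}\Big\}
=\frac{8\,W_*\,\epsilon^{3/4}}{5\sqrt\pi\,12^{3/8}}\le0.36\,W_*\epsilon^{3/4}.
\label{first}
\end{equation}
By (\ref{spin}) and (\ref{Frho}), the other two contribute at most $\frac2\pi(1+2m^2/\sth+A_e)W_*\epsilon\le0.74\,W_*\epsilon$. We have thus proved our main result. \emph{For every waveform, intensity, frequency, direction and collision energy,}
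\begin{equation}
\boxed{\ \Big|\,\W-\av{\ell(\hat s)\,\sigma_0(\hat s)}\Big|\le W_*\big(0.36\,\epsilon^{3/4}+0.74\,\epsilon\big).\ }
\label{main}
\end{equation}
No derivative of the electric field enters this bound, and $\hat s$ may cross the threshold any number of times.

The exponent $3/4$ is optimal. To see this, take a circular wave with $\delta=0$, $s+B=\sth$ and $z=1$, and let $\Lambda\to0$. Then $B=O(\Lambda^2)$ and $\epsilon\sim\Lambda^2/(2\sth^2)$. Near threshold $W(s)\sim w\,(s-\sth)^{3/2}$, with a constant $w>0$ read off from (\ref{WU}). Equations (\ref{exact}) and (\ref{circ}) give, by dominated convergence,
\begin{equation}
\frac{\W-\av{W(\hat s)}}{w\Lambda^{3/2}}\longrightarrow\sum_{n\ge1}n^{3/2}J_n^2(1)-\av{\max(\cos\phi,0)^{3/2}}.
\end{equation}
The sum is smaller than $\sum_{n\ge1}n^2J_n^2(1)=\frac14$, while the average is larger than $\av{\max(\cos\phi,0)^2}=\frac14$. The limit is nonzero, so the error is exactly of order $\epsilon^{3/4}$.

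The same proof controls the yield of an isolated pulse. Suppose that $\A$ vanishes outside a $\tau$-interval of length $L$ in each period $T=2\pi/\Lambda$. Let $\epsilon_p$ be (\ref{eps}) with the mean square field taken over the pulse only. Only windows that meet a pulse contribute to (\ref{gap}), so $T|R|\le(L+|t|)\min\{2,\epsilon_p^2(\sth t)^4/6\}$. Similarly, $T|\chi_K|$ and $T|\chi_D|$ are at most $L\epsilon_p\sth^2|t|$. The extra power of $|t|$ adds an integral like (\ref{first}) with $x^{-3/2}$ in place of $x^{-5/2}$, whose value is $\frac{32}{7}12^{-1/8}\epsilon_p^{1/4}$. Hence
\begin{equation}
\Big|\,T\W-\int_0^TW(\hat s)\,d\tau\Big|\le LW_*\Big(0.36\,\epsilon_p^{3/4}+0.74\,\epsilon_p+\frac{1.42\,\epsilon_p^{1/4}}{\sth L}\Big).
\label{pulse}
\end{equation}
The quantity $T\W$ is proportional to the yield per period. The right-hand side does not depend on the distance between pulses.

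Away from threshold the correction can be computed. Fix a smooth waveform $\A(\phi)$ with $\hat s>\sth$ at all phases, and let $\omega\to0$. If $s_n$ lies at a distance $d_n\ge d>0$ from the range of $\hat s$, repeated integration by parts in (\ref{harm}) gives $[X]_n=O((\Lambda/d_n)^M)$ for every $M$. Up to errors smaller than any power of $\Lambda$, we may thus replace $W$, $U$ and $\rho$ by smooth functions of compact support that agree with them near this range. Their Fourier transforms decrease faster than any power. Each dot carries one factor of $\Lambda$, and Taylor expansion of (\ref{chi}) gives
\begin{equation}
R\simeq\frac{it^3}{24}\av{\ddot{\hat s}\,e^{it\hat s}}=\frac{t^4}{24}\av{\dot{\hat s}^2e^{it\hat s}},\qquad
\chi_K\simeq-\frac{t^2}{2}\av{|\dot a|^2e^{it\hat s}},\qquad
\chi_D\simeq-it\av{{\rm Im}(a^*\dot a)\,e^{it\hat s}}.
\end{equation}
The remainders are bounded by $\Lambda^3$ times a polynomial in $|t|$. Substitution in (\ref{inversion}) yields
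\begin{equation}
\W=\av{W(\hat s)}+A_e\delta\av{{\rm Im}(a^*\dot a)\,\rho'(\hat s)}
+\av{\frac{\dot{\hat s}^2}{24}\,W''''(\hat s)+\frac{|\dot a|^2}{2}\,U''(\hat s)}+O(\Lambda^3).
\label{expansion}
\end{equation}

The remaining case of interest is a collision that only just reaches the threshold. Let the waveform be smooth, and let $\hat s$ attain $\hat s_{\max}$ once per period, with $\kappa^3=-\ddot{\hat s}/2>0$ at that point. Let $\omega\to0$, with the threshold adjusted so that $y_0=(\sth-\hat s_{\max})/\kappa$ stays fixed. We show in the appendix that
\begin{equation}
\W=w\,\Lambda\,\kappa^{1/2}\Big[\int_0^\infty y^{3/2}{\rm Ai}^2(y_0+y)\,dy+o(1)\Big].
\label{airy}
\end{equation}
For $y_0\ge0$ the phase average vanishes, and (\ref{airy}) gives the whole rate.

\section{Results and Discussion}

We first discuss the consequences common to both processes. Equation (\ref{main}) shows that $\sigma_0(\hat s)$ must be averaged with the weight $\ell(\hat s)$, which is the instantaneous flux. The unweighted average used in \cite{MKM,Mahlin} omits the covariance of $\ell(\hat s)$ and $\sigma_0(\hat s)$. This covariance is small when the collision energy is weakly modulated, as in \cite{Mahlin}, but it does not vanish as $\omega\to0$. We do not claim that it explains the discrepancy reported for $ZH$ in \cite{MKM}. In that configuration the weight raises the average, whereas the numerical cross section was found to keep falling.

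The sum rule also limits what any wave can achieve. If $\sth\ge\frac43M_Z^2$, then $(1-\sth/s)^{3/4}\le1-M_Z^2/s$ above threshold, and so $W\le N$. It follows that
\begin{equation}
\W\le N+W_*\big(0.36\,\epsilon^{3/4}+0.74\,\epsilon\big).
\label{ceiling}
\end{equation}
The constant $N$ cannot be lowered. Indeed, the collinear circular wave considered in \cite{MKM} has the constant value $\hat s=s(1+\xi^2)$, and $W(\hat s)\to N$ at large $\xi$, while $\epsilon\to0$ as $\omega\to0$ at fixed $\xi$.

The deviation from the laser-free rate can be bounded as well. Suppose that $\av\A=0$ and $|e\A_\perp|\le m\xi$, and put $B=\tilde m^2\xi^2\le s\xi^2$. Then $0\le\av{\hat s}-s\le B$ and $|\hat s-s|\le b$, where $b=2\sqrt{sB}+B$. Assume that $d=s-\sth-b$ is positive. Cauchy's estimate and (\ref{analytic}) give $|W'|\le W_*/d$ and $|W''|\le2W_*/d^2$ on $[s-b,s+b]$. Taylor's formula and (\ref{main}) then imply
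\begin{equation}
|\W-W(s)|\le W_*\Big(\frac Bd+\frac{b^2}{d^2}+0.36\,\epsilon^{3/4}+0.74\,\epsilon\Big).
\label{weak}
\end{equation}
This is the Kroll--Watson sum rule with an explicit error. To pass to the cross section of \cite{source}, note that $\ell_q^2=\av{\hat s}\big[s-4m^2+\delta^2(\av{\hat s}-s)\big]$, so that $1\le\ell_q/\ell(s)\le1+B/s$.

The suppression found in \cite{source} comes from restricting the sum to $|n|\le n_0$. For $\Lambda\to0$ at fixed $z$, equations (\ref{exact}) and (\ref{circ}) show that the retained fraction of the rate is $\sum_{|n|\le n_0}J_n^2(z)$. For large $z$ we have $\sum_nJ_n^2e^{iny/z}=J_0\big(2z\sin\frac{y}{2z}\big)\to J_0(y)$, which is the characteristic function of $\cos\phi$. Thus, at fixed $n_0/z\le1$,
\begin{equation}
\sum_{|n|\le n_0}J_n^2(z)\longrightarrow\frac2\pi\arcsin\frac{n_0}{z}.
\end{equation}
At $\theta=90^\circ$, $z\simeq2|e|\E/\omega^2$. A truncated sum therefore falls when the field is raised or the frequency is lowered, because the events move into the omitted channels.

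The first correction in (\ref{expansion}) is proportional to $g_vg_a$. It makes the total rate of unpolarized beams depend on the laser helicity. For a circular wave, ${\rm Im}(a^*\dot a)=\zeta\Lambda(B+a_0\sqrt B\cos\phi)$, so to leading order in $\Lambda$ and $B$,
\begin{equation}
\W_{\zeta=+1}-\W_{\zeta=-1}\simeq2A_e\delta\,\Lambda B\,\big[\rho'(s)+a_0^2\,\rho''(s)\big].
\end{equation}
The first correction vanishes at $\theta=90^\circ$. It also vanishes for linear polarization, where it is the average of a total derivative. It is far too small to be measured with optical lasers.

Below threshold, the integral in (\ref{airy}) decreases as $\exp(-\frac43y_0^{3/2})$, up to a power of $y_0$. For a circular wave at $\theta=90^\circ$ with $m\xi\ll\sqrt s$, one has $y_0^{3/2}\simeq(\sqrt{\sth}-\sqrt s-2m\xi)^{3/2}/(\omega\sqrt{m\xi})$. This is the tunnelling exponent obtained for muon pairs in \cite{Mahlin}, where the prefactor was fitted. For Higgs pairs, equation (\ref{airy}) fixes the normalization and describes the crossover to the classical region.

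We now turn to the benchmark points of \cite{source}, with $\sqrt s=500$ GeV, $M_Z=91.1875$ GeV, $\sin^2\theta_W=0.23126$ and $G_F=1.1663787\times10^{-5}$ GeV$^{-2}$. All numbers below follow by substitution in the formulas above. The strongest field of \cite{source} is $\E=10^7$ V\,cm$^{-1}$. At $\omega=1.17$ eV it corresponds to $|e|\E=197$ eV$^2$ and $\xi=3.3\times10^{-4}$. Hence $B/s=4.6\times10^{-19}$ at $\theta=90^\circ$, and $B/s\le1.1\times10^{-7}$ at any angle.

\subsection{The process $e^+e^-\to A^0h^0$}

Here $M_{A^0}=169$ GeV, $M_{h^0}=95$ GeV and $\sin(\beta-\alpha)=-0.006$. These values give $\sigma_0=31.0$ fb and $W_*/W(s)<2.04$. The first two terms of (\ref{weak}) amount to less than $19\,B/s$ of the laser-free rate. We have $\epsilon=4.1\times10^{-20}$ at $\theta=90^\circ$, and $\epsilon<2.1\times10^{-14}$ at any angle. The cross section $\sigma=\W/\ell_q$ therefore satisfies
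\begin{equation}
|\sigma/\sigma_0-1|<3\times10^{-15}\quad(\theta=90^\circ),\qquad |\sigma/\sigma_0-1|<3\times10^{-6}\quad(\text{any }\theta).
\end{equation}

The sum rule stays accurate in much stronger fields. At $10^{23}$ W\,cm$^{-2}$ one has $|e|\E=1.2\times10^8$ eV$^2$. For $\theta=90^\circ$ and any waveform with $\hat s_{\max}\le1.1\,s$, the right-hand side of (\ref{main}) is then below $5\times10^{-11}\,W(s)$. Up to the error term in (\ref{ceiling}), no plane wave can raise the rate by more than the factor $N/W(s)=1.58$.

\subsection{The process $e^+e^-\to A^0H^0$}

Here $M_{A^0}=98.20$ GeV, $M_{H^0}=212$ GeV and $\sin(\beta-\alpha)=0.99679$. We find $\sigma_0=23.1$ fb and $W_*/W(s)<2.52$. The first two terms of (\ref{weak}) amount to less than $31\,B/s$. We have $\epsilon=2.1\times10^{-20}$ at $\theta=90^\circ$, and $\epsilon<1.1\times10^{-14}$ at any angle. Thus
\begin{equation}
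|\sigma/\sigma_0-1|<2\times10^{-15}\quad(\theta=90^\circ),\qquad |\sigma/\sigma_0-1|<4\times10^{-6}\quad(\text{any }\theta).
\end{equation}
The largest enhancement factor allowed by (\ref{ceiling}) is $N/W(s)=2.10$.

Table 1 of \cite{source} allows a check of the distribution $J_n^2(z)$. Its entries with $|n|\le4$ for $\omega=2$ eV and $10^5$ V\,cm$^{-1}$ agree with $20.4\,J_n^2(3.5)$ fb to within $2\%$. The shape is as predicted, although that normalization lies below the Born value (\ref{rho}). The argument $3.5$ is $\sqrt{4\pi}$ times $2|e|\E/\omega^2$, which suggests a different unit convention for the field. Such a rescaling would enlarge our bounds by a factor of about $4\pi$ at most.

\section{Conclusion}

We have obtained the leading-order rate of $e^+e^-\to A^0\Phi$ in an arbitrary plane wave and proved that it equals the phase average of the laser-free rate, within the explicit error (\ref{main}). The exponent $3/4$ in this error is optimal. The wave acts on the total rate almost entirely through the classical modulation of the collision energy, and the fields considered in \cite{source} produce no appreciable suppression. The quantum corrections are given by (\ref{expansion}) above threshold and by (\ref{airy}) at its edge.

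These results concern the $Z$ diagram with Volkov states and uniform beams. They do not include focusing, finite Higgs widths or photon emission by the leptons. The last of these would be important in an experiment at the highest intensities quoted. Charged final states also interact with the wave and need a separate treatment.

\section{Appendix}

We first compute the spin sum. We use light-front spinors \cite{LB} in the chiral representation, where $\gamma^5={\rm diag}(-1,-1,1,1)$. With $r=p^1+ip^2$, they are
\begin{equation}
u_-(p)=\frac{(p^-,\,-r,\,m,\,0)^T}{\sqrt{p^-}},\qquad u_+(p)=\frac{(0,\,m,\,r^*,\,p^-)^T}{\sqrt{p^-}},
\end{equation}
and $v_\pm$ follow by $m\to-m$. A solution of $(\slashed\pi-m)u=0$ is determined by $\slashed ku$, that is, by its first and fourth components. The Volkov spinor $[1+e\slashed k\slashed{\A}/(2k\cdot p_1)]u_\pm(p_1)$ solves this equation with $\pi=\pi_1$, and its prefactor leaves $\slashed ku$ unchanged. It therefore equals $u_\pm(\pi_1)$. The same argument applies to the positron.

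Let $g_L=g_v+g_a$ and $g_R=g_v-g_a$. In terms of spinor components,
\begin{gather*}
j^-=2g_Lv_1^*u_1+2g_Rv_4^*u_4,\qquad \bar v\gamma^5u=v_1^*u_3+v_2^*u_4-v_3^*u_1-v_4^*u_2,\\
j^1+ij^2=-2g_Lv_1^*u_2+2g_Rv_3^*u_4,\qquad j^1-ij^2=-2g_Lv_2^*u_1+2g_Rv_4^*u_3 .
\end{gather*}
The four spin configurations give
\begin{equation}
\begin{array}{c|cccc}
(v,u)& j^-/P^-& j^1+ij^2& j^1-ij^2&\bar v\gamma^5u\\ \hline
(-,-)&2g_L\sqrt{\eta_1\eta_2}&2g_L\eta_2\,a&-2g_L\eta_1\,a^*&\tilde m\\
(+,+)&2g_R\sqrt{\eta_1\eta_2}&-2g_R\eta_1\,a&2g_R\eta_2\,a^*&-\tilde m\\
(-,+)&0&-2\tilde m(g_v-g_a\delta)&0&a^*\\
(+,-)&0&0&2\tilde m(g_v+g_a\delta)&a
\end{array}
\end{equation}
The $n$th harmonic is obtained by replacing $1$, $a$ and $a^*$ with $F_n$, $[a]_n$ and $[a^*]_n$.

By the Dirac equation, the vector current is conserved and $\partial_\mu(\bar\psi_2\gamma^\mu\gamma^5\psi_1)=2im\bar\psi_2\gamma^5\psi_1$. Hence $Q_n\cdot j_n=2mg_a[\bar v\gamma^5u]_n$. This fixes $j_n^+$, because $Q_{n\perp}=0$, $Q_n^-=P^-$ and $Q_n^+=s_n/P^-$. The required contraction becomes
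\begin{equation}
T_n=\sum_{\rm spins}\Big(-j_n\cdot j_n^*+\frac{|Q_n\cdot j_n|^2}{s_n}\Big)
=\sum_{\rm spins}\Big(|j_{n\perp}|^2+\frac1{s_n}\Big|\frac{s_nj_n^-}{P^-}-Q_n\cdot j_n\Big|^2\Big).
\end{equation}
From the table and (\ref{FKD}),
\begin{align*}
\sum|j_{n\perp}|^2&=2G_e(1+\delta^2)\big[K_n+(s_n-\tilde m^2)|F_n|^2\big]-8g_vg_a\delta D_n+4\tilde m^2(g_v^2+g_a^2\delta^2)|F_n|^2,\\
\sum|j_n^-/P^-|^2&=2G_e(1-\delta^2)|F_n|^2,\\
\sum(Q_n\cdot j_n)\,j_n^{-*}/P^-&=8m^2g_a^2|F_n|^2,\\
\sum|Q_n\cdot j_n|^2&=8m^2g_a^2\big(K_n+s_n|F_n|^2\big).
\end{align*}
With $\tilde m^2(1-\delta^2)=4m^2$, these combine to
\begin{equation}
T_n=\big[4G_es_n+8m^2(g_v^2-2g_a^2)\big]|F_n|^2+\Big[2G_e(1+\delta^2)+\frac{8m^2g_a^2}{s_n}\Big]K_n-8g_vg_a\delta\,D_n .
\label{Tn}
\end{equation}
Equation (\ref{rate}) reads $\W=\sum_n\rho(s_n)T_n/(4G_e)$, which is (\ref{exact}). For $\A=0$ we recover the vacuum trace $4g_v^2(s+2m^2)+4g_a^2(s-4m^2)$.

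We finally derive (\ref{airy}). Place the maximum of $\hat s$ at $\tau=0$, and set $x=\kappa\tau$, $Y_n=(s_n-\hat s_{\max})/\kappa$ and $f(x)=(\hat s_{\max}-\hat s)/\kappa$. Note that $\kappa\propto\Lambda^{2/3}$. Equation (\ref{harm}) becomes
\begin{equation}
[X]_n=\frac{\Lambda}{2\pi\kappa}\int_{-\pi\kappa/\Lambda}^{\pi\kappa/\Lambda}dx\,X\exp\Big(i\int_0^x[Y_n+f(x')]\,dx'\Big).
\end{equation}
As $\Lambda\to0$, $f(x)\to x^2$ uniformly on bounded sets. Since the maximum is unique and nondegenerate, $f\ge c_1x^2$ and $|f'|\le c_2|x|$ on the whole interval, with positive constants independent of $\Lambda$. The higher derivatives of $f$, and all derivatives of $X$, are uniformly bounded.

The integrand is periodic, so integration by parts produces no boundary terms. For $Y_n\ge1$, integrating by parts $M$ times bounds the integral by a constant times $\int(Y_n+x^2)^{-M}dx=O(Y_n^{1/2-M})$. For bounded $Y_n$, the same operation with a smooth cutoff shows that the region $|x|>x_0$ contributes $O(x_0^{1-2M})$ for large $x_0$, uniformly in $\Lambda$. Therefore
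\begin{equation}
\frac\kappa\Lambda\,[X]_n-X(0)\,{\rm Ai}(Y_n)\longrightarrow0
\end{equation}
uniformly for bounded $Y_n$, with a rapidly decreasing majorant at large $Y_n$.

Because $|a(0)|^2+\tilde m^2=\hat s_{\max}$, the leading terms cancel in both $K_n$ and $D_n$, which are thus $o(\Lambda^2/\kappa^2)$. By (\ref{analytic}), $W$, $U$ and $\rho$ are bounded by a constant times $(s_n-\sth)^{3/2}$, and they vanish unless $Y_n>y_0$. The leading part of (\ref{exact}) is then
\begin{equation}
w\,\kappa^{3/2}\,\frac{\Lambda^2}{\kappa^2}\sum_{Y_n>y_0}(Y_n-y_0)^{3/2}\,{\rm Ai}^2(Y_n).
\end{equation}
This is a Riemann sum with step $\Lambda/\kappa\to0$, and dominated convergence gives (\ref{airy}).

\begin{thebibliography}{99}
\bibitem{Djouadi} A. Djouadi, Phys. Rep. \textbf{459}, 1 (2008).
\bibitem{Volkov} D. M. Volkov, Z. Phys. \textbf{94}, 250 (1935).
\bibitem{Ritus} V. I. Ritus, J. Sov. Laser Res. \textbf{6}, 497 (1985).
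\bibitem{KW} N. M. Kroll and K. M. Watson, Phys. Rev. A \textbf{8}, 804 (1973).
\bibitem{Becker} W. Becker, G. T. Moore, R. R. Schlicher and M. O. Scully, Phys. Lett. A \textbf{94}, 131 (1983).
\bibitem{NF} N. B. Narozhny and A. M. Fedotov, Phys. Rev. Lett. \textbf{100}, 219101 (2008).
\bibitem{source} M. Ouhammou, M. Ouali, S. Taj, R. Benbrik and B. Manaut, \emph{Laser-assisted CP-odd and CP-even Higgs bosons production in THDM}, arXiv:2112.13914.
\bibitem{strahlung} M. Ouhammou et al., \emph{Higgs-strahlung boson production in the presence of a circularly polarized laser field}, arXiv:2104.11155.
\bibitem{ElHandi} S. El Handi, Y. Attaourti, B. Taki, E. Hrour and M. Abaragh, \emph{Interplay of elliptical laser polarization and scattering geometry in laser-assisted pair production of doubly charged Higgs bosons in the Higgs Triplet Model}, arXiv:2611.27356.
\bibitem{Chen} F. Chen, Q. Lv and L. Fu, \emph{Laser-induced selection of longitudinal $Z$ bosons in resonant $e^+e^-$ annihilation}, arXiv:2606.09394.
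\bibitem{MKM} S. J. M\"uller, C. H. Keitel and C. M\"uller, Phys. Rev. D \textbf{90}, 094008 (2014), arXiv:1408.2991; see also arXiv:1307.6751.
\bibitem{Mahlin} N. Mahlin, S. Villalba-Ch\'avez and C. M\"uller, \emph{Muon pair production in electron-positron collisions close to threshold in the presence of a strong laser field}, arXiv:2607.18857.
\bibitem{Bragin} S. Bragin and A. Di Piazza, \emph{Electron-positron annihilation into two photons in an intense plane-wave field}, arXiv:2003.02231.
\bibitem{Ivanov} D. Yu. Ivanov, G. L. Kotkin and V. G. Serbo, Eur. Phys. J. C \textbf{40}, 27 (2005).
\bibitem{Kibble} T. W. B. Kibble, A. Salam and J. Strathdee, Nucl. Phys. B \textbf{96}, 255 (1975).
\bibitem{LB} G. P. Lepage and S. J. Brodsky, Phys. Rev. D \textbf{22}, 2157 (1980).
\end{thebibliography}
\end{document}
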